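\documentclass[english,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Aa}{\check{\mathbb{A}}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\cf}{\check{f}}
\newcommand{\wt}{\widetilde}
\newcommand{\abs}[1]{\left|#1\right|}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\fix}{Fix}

\theoremstyle{plain}
\newtheorem{leem}{Lemma}[section]
\newtheorem{prop}[leem]{Proposition}
\newtheorem{theo}[leem]{Theorem}
\newtheorem*{theoa}{Theorem A}
\newtheorem*{theob}{Theorem B}
\theoremstyle{remark}
\newtheorem*{rema}{Remark}

\title{A Short Proof of the Conejeros--Tal Theorem on Non-Contractible Periodic Orbits in the Open Annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article we give a short proof of a theorem of J.~Conejeros and F.~A.~Tal: a conservative homeomorphism of the open annulus, under mild conditions on its fixed points, has either non-contractible periodic orbits of arbitrarily large period or bounded displacement over every compact set. The proof uses neither forcing theory nor the triple boundary lemma. If the periodic orbits are missing, some line joining the two ends of the annulus is rarely crossed by the dynamics. Counting intersections with this line shows that, in the universal covering and away from the fixed points, the orbit of one small disk meets at most four translates of another. The theorem follows by compactness.
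\end{abstract}

\section{Introduction}

By H.~Poincar\'e's theory of the rotation number, the orbits of a lifted circle homeomorphism stay at a bounded distance from those of a translation. A good part of rotation theory on surfaces asks when this remains true in dimension two. For conservative homeomorphisms of the torus whose rotation set is one rational point, the possible behaviors were classified by A.~Koropecki and F.~A.~Tal \cite{kt}, and a large set of fixed points appears there as an obstruction. On closed surfaces, Tal \cite{tal} proved an alternative between an essential set of fixed points, non-contractible periodic orbits, and a uniform bound on the lifts of the contractible ones.

This article is about the corresponding result for the open annulus $\A=\R/\Z\times\R$, due to J.~Conejeros and Tal \cite{ct}. We write $\check\pi:\Aa=\R^2\to\A$ for the universal covering, $T$ for the translation by $(1,0)$ and $p_1$ for the first coordinate. Given a lift $\cf$ of $f$, a periodic point of $f$ is \emph{non-contractible} if its lifts are not periodic for $\cf$.

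\begin{theoa}[Conejeros--Tal]
Let $f$ be a homeomorphism of $\A$, isotopic to the identity, with an invariant Borel probability measure $\mu$ of full support, and let $\cf$ be a lift of $f$. Suppose that every connected component of $\fix(f)$ is compact, and that $\check\pi(\fix(\cf))$ is non-empty and lies in an open topological disk $U\subset\A$. Then at least one of the following is true.
\begin{itemize}
\item[(1)] There are a sign $\sigma=\pm1$ and an integer $q\ge1$ such that $T^{\sigma r}\circ\cf^s$ has a fixed point for each irreducible fraction $r/s\in(0,1/q]$. Consequently $f$ has non-contractible periodic points of arbitrarily large least period.
\item[(2)] For each compact $K\subset\A$ there is $M>0$ such that
$$\abs{p_1(\cf^n(\check z))-p_1(\check z)}\le M$$
whenever $n\ge1$ and both $\check z$ and $\cf^n(\check z)$ project into $K$.
\end{itemize}
\end{theoa}

The proof in \cite{ct}, the only one we know of, starts from a transverse foliation in the sense of P.~Le Calvez \cite{lc} and relies on the forcing theory of Le Calvez and Tal \cite{lct}. It uses the forcing of admissible paths, the description of recurrent transverse paths on the sphere, and the realization of linearly admissible loops by periodic orbits. These are combined with the realization of rational rotation numbers \cite{franks,lc} to show that $\cf$ is non-wandering when (1) fails, and the argument ends with the triple boundary lemma of Koropecki, Le Calvez and Tal \cite{klt}.

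We keep the transverse foliation and use none of the other results just listed. Theorem A will be deduced from a local statement, in which the set of fixed points may be arbitrary as long as it is not empty.

\begin{theob}
Let $f$ be a homeomorphism of $\A$, isotopic to the identity, with an invariant Borel probability measure $\mu$ of full support. Let $\cf$ be a lift that has a fixed point and does not satisfy (1). Then any two points $\check a,\check b\in\Aa\setminus\fix(\cf)$ have open neighborhoods $\check D_a,\check D_b$ such that $\bigcup_{n\ge2}\cf^n(\check D_a)$ meets $T^k(\check D_b)$ for at most four integers $k$.
\end{theob}

The number four comes from pairing the two ends of the leaf through $\check a$ with the two ends of the leaf through $\check b$. Since (1) fails, there is a line joining the ends of $\A$ that orbits rarely cross, up to homotopy. An arc of leaf with both endpoints on this line is then rarely crossed too, because it is crossed in one direction only and whatever goes through it must come back through the line. So almost all passages from one leaf to the other go from an end piece to an end piece without meeting the line, and each pair of end pieces allows a single value of $k$.

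Apart from textbook facts we quote only Theorems \ref{foliation} and \ref{brouwer}, and the second is itself a short consequence of Le Calvez's theorem (see \cite{bcl1}). Several ideas are borrowed. Applying Theorem \ref{brouwer} to $T^{-r}\circ\cf^s$ in order to get well-placed essential lines is the method of F.~B\'eguin, S.~Crovisier and F.~Le Roux \cite{bcl1} (see also \cite{wang}), and averaging a coordinate along orbits is a classical device from circle dynamics. Closing up orbits into transverse loops, and intersecting these with leaves, is standard in Le Calvez's theory \cite{lc,lct}. Covering the boundary of a large region by finitely many small disks, in Section 4, follows \cite{klt}.

Section 2 collects the background. Section 3 proves Theorem B, and Section 4 deduces Theorem A.

\section{Preliminary results}

\subsection{The open annulus}

We add an upper end $N$ and a lower end $S$ to $\A$ to obtain the sphere $\s^2$. Isotopies of $\A$ that start at the identity extend to $\s^2$ and fix $N$ and $S$. Throughout, $f$ is isotopic to the identity, $\mu$ is an invariant Borel probability measure of full support and $\cf$ is a lift of $f$.

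\subsection{Lines, loops, intersection numbers}\label{lines}

A \emph{line} of a surface is a proper topological embedding of $\R$. A line $\lambda$ of an oriented plane has an open left side $L(\lambda)$ and an open right side $R(\lambda)$. A line of $\A$ or $\Aa$ is \emph{essential} if its second coordinate runs from $-\infty$ to $+\infty$. Disjoint essential lines of $\Aa$ are ordered from left to right; we write $\lambda<\lambda'$. Both $T$ and $\cf$ preserve this order.

Homotopies of paths fix the endpoints, and the intersections of a path with a set are counted in the parameter. A path or loop is \emph{in general position} with respect to a line if it meets it finitely many times and crosses it each time.

Let $P\subset\A$ be finite and let $\Sigma=\A\setminus P$. We call the points of $P\cup\{N,S\}$ \emph{punctures}. For a loop $\Gamma$ and a line $\ell$ of $\Sigma$, let $\iota(\Gamma,\ell)$ be the least number of times that a loop freely homotopic to $\Gamma$ in $\Sigma$ meets $\ell$. We need three standard facts about the universal covering $\wt\Sigma$, which is a plane.
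\begin{itemize}
\item[(a)] A path with endpoints off $\ell$ is homotopic to one whose lift meets only the lifts of $\ell$ that separate its endpoints, once each.
\item[(b)] If a loop $\Gamma$ in general position meets $\ell$ more than $\iota(\Gamma,\ell)$ times, then a lift of $\Gamma$ makes two consecutive crossings through the same lift of $\ell$.
\item[(c)] If the lines $\alpha,\beta$ of $\Sigma$ are equal or disjoint, then $\ell$ can be moved by an isotopy of $\Sigma$ so that it is in general position with respect to them and each of its lifts meets each lift of $\alpha$ or $\beta$ at most once.
\end{itemize}
The first two hold because the lifts of $\ell$ are the edges of a tree, whose vertices are the complementary regions. The third is the removal of bigons (see \cite{epstein} and \cite[Section 1.2]{fm}).

\subsection{Maximal isotopies, transverse foliations}

Let $I=(f_t)_{t\in[0,1]}$ be an isotopy from the identity to $f$. The \emph{trajectory} of $z$ is the path $I(z):t\mapsto f_t(z)$, and $I^n(z)$ is the concatenation $I(z)\cdots I(f^{n-1}(z))$. The points fixed by every $f_t$ form a closed set $\fix(I)$, whose complement in $\A$ is denoted by $\dom(I)$. A path is \emph{transverse} to an oriented topological foliation if at every time it crosses the leaves locally from right to left.

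\begin{theo}[\cite{bcl2}, \cite{lc}]\label{foliation}
There are an isotopy $I$ from the identity to $f$, which lifts to an isotopy from the identity to $\cf$, and an oriented topological foliation $\mathcal F$ of $\dom(I)$, such that the trajectory of each point of $\dom(I)$ is homotopic in $\dom(I)$ to a transverse path.
\end{theo}

The isotopy is a maximal one, given by \cite{bcl2}, and the foliation is given by \cite{lc}. We fix $I$ and $\mathcal F$ from now on. A point that is not fixed by $\cf$ projects into $\dom(I)$. The next lemma is well known; in it, $[a,z]$ denotes a straight segment.

\begin{leem}\label{basic}
Let $a\in\dom(I)$.
\begin{itemize}
\item[(i)] The leaf through $a$ is not a circle, and each of its two halves accumulates in $\s^2$ at some point of $\fix(I)\cup\{N,S\}$.
\item[(ii)] If $D_a$ is a small enough open round disk centered at $a$, then for all $z\in D_a$ the paths $[a,z]\,I(z)$ and $I(f^{-1}(z))\,[z,a]$ are homotopic in $\dom(I)$ to transverse paths.
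\end{itemize}
\end{leem}

\begin{proof}
(i) If a leaf were a circle, the open disk $W\subset\s^2$ on its left would satisfy $f(\overline W)\subset W$, and $W\setminus f(\overline W)$ would be a non-empty open set of measure zero. So no leaf is a circle. By the Poincar\'e--Bendixson theorem, the limit set of a half-leaf is therefore not contained in $\dom(I)$.

(ii) The first path is homotopic to $I(a)\,f([a,z])$. Replace $I(a)$ by a transverse path. For $z$ close to $a$, its last piece can be redirected, inside a flow box at $f(a)$, so that it stays transverse and ends at $f(z)$. The second path is treated in the same way.
\end{proof}

\subsection{Essential Brouwer lines}

The following theorem is due to L.~Guillou, A.~Sauzet and P.~Le Calvez. It is stated in \cite[Section 2.2]{bcl1} in a stronger form, with a whole foliation by such lines.

\begin{theo}\label{brouwer}
Let $g$ be a homeomorphism of $\A$, isotopic to the identity and without wandering points, and let $\check g$ be a lift without fixed points. After a change of coordinates in $\A$ isotopic to the identity, $\{0\}\times\R$ is a Brouwer line of $\check g$. In particular, $\check g$ maps one of the two closed sides of this line into itself.
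\end{theo}

\section{Orbits of small disks in the universal covering}

In this section $\cf$ has a fixed point and (1) fails. Theorem B comes from two propositions. The first is dynamical and provides a line that is rarely crossed.

\begin{prop}\label{rare}
Let $P\subset\fix(I)$ be finite, $\Sigma=\A\setminus P$ and $\varepsilon>0$. There are an essential line $\ell\subset\Sigma$ with $\mu(\ell)=0$ and an open set $V$ with $\mu(V)<\varepsilon$ that have the following property. If $z$ and $f(z)$ lie in $\Sigma\setminus\ell$, then $I(z)$ is homotopic in $\Sigma$ to a path in general position that crosses $\ell$ from left to right at most once, and does so only if $f(z)\in V$.
\end{prop}

The second is purely topological. Let $\alpha,\beta$ be lines of $\Sigma$, equal or disjoint, with chosen lifts $\check\alpha,\check\beta\subset\Aa$. A loop $\Gamma$ of $\Sigma$ is \emph{positive} if it is in general position with respect to $\alpha$ and $\beta$ and crosses them only from right to left. A \emph{$k$-passage} of $\Gamma$ is a subpath that lifts to a path from $\check\alpha$ to $T^k(\check\beta)$. Passages are \emph{disjoint} if they are defined on disjoint arcs of the parameter circle.

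\begin{prop}\label{count}
For every essential line $\ell\subset\Sigma$ there is a set $\mathcal K$ of at most four integers such that, if a positive loop $\Gamma$ has more than $3\,\iota(\Gamma,\ell)$ disjoint $k$-passages, then $k\in\mathcal K$.
\end{prop}

\subsection{Proof of Proposition \ref{rare}}

The failure of (1) is used only through the next lemma.

\begin{leem}\label{coordinate}
For every $\delta>0$ there are smooth functions $h_+,h_-:\Aa\to\R$ such that
$$h_\pm\circ T=h_\pm+1,\qquad h_+\circ\cf<h_++\delta,\qquad h_-\circ\cf>h_--\delta.$$
\end{leem}

\begin{proof}
As (1) fails, there are integers $r,s\ge1$ with $2r/s<\delta$ such that $\check g=T^{-r}\circ\cf^s$ has no fixed point. By Poincar\'e recurrence, Theorem \ref{brouwer} applies to $f^s$. Let $h_0$ be the new first coordinate, so that $h_0\circ T=h_0+1$. The half-plane $\{h_0\ge0\}$ contains a fixed point of $\cf$, and the iterates of this point by $\check g$ leave it. Hence it is $\{h_0\le0\}$ that $\check g$ maps into itself, and the same holds for $\{h_0\le j\}$, $j\in\Z$. This gives $h_0\circ\check g\le h_0+1$, that is, $h_0\circ\cf^s\le h_0+r+1$. The average $h=\frac1s\sum_{j=0}^{s-1}h_0\circ\cf^j$ satisfies $h\circ T=h+1$ and
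$$h\circ\cf-h=\frac{h_0\circ\cf^s-h_0}{s}\le\frac{2r}{s}<\delta .$$
We obtain $h_+$ by approximating $h-p_1$, which is a continuous function on $\A$, uniformly by a smooth one. Since (1) also fails for $\cf^{-1}$, the same argument applied to $\cf^{-1}$ gives $h_-$.
\end{proof}

Fix an integer $m>\#P+1+1/\varepsilon$, and let $h$ be the function $h_+$ for $\delta=1/m$.

\medskip
\textit{A line in each regular level.} Let $t$ be a regular value of $h$. As $h-p_1$ is bounded on horizontal bands, the level $\{h=t\}$ meets each closed horizontal band in a compact set. So each of its components is a circle, an essential line, or a line whose ends both go up or both go down, and only finitely many are essential.

Let $X_0$ be a left half of the horizontal axis on which $h<t$. Let $X\subset\{h>t\}$ be either a right half of this axis or an essential line. A generic path from $X_0$ to $X$ crosses the level an odd number of times, so some component of the level separates $X_0$ from $X$. Only an essential component can do this. Thus essential components exist, and the leftmost one, $\lambda_t$, satisfies
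\begin{equation}\label{leftmost}
\lambda_t<X\quad\text{for every essential line }X\subset\{h>t\}.
\end{equation}
Note that $\lambda_{t+1}=T(\lambda_t)$, and that $\lambda_t$ projects injectively onto an essential line of $\A$.

\medskip
\textit{Choice of $\ell$ and $V$.} By Sard's theorem we can choose $t$ so that every $t_j=t+j/m$, $j\in\Z$, is a regular value whose level projects to a $\mu$-null set disjoint from $P$. Both $\lambda_{t_{j+1}}$ and $\cf^{-1}(\lambda_{t_{j+1}})$ lie in $\{h>t_j\}$, so \eqref{leftmost} gives
$$\lambda_{t_j}<\lambda_{t_{j+1}}\qquad\text{and}\qquad\cf(\lambda_{t_j})<\lambda_{t_{j+1}}.$$
The open strips between consecutive lines project onto $m$ disjoint strips of $\A$. At most $\#P$ of these meet $P$, so one of the others has measure less than $\varepsilon$. Call it $V$, and let $\ell$ be its left boundary.

\medskip
\textit{The crossings of $\ell$.} Since $I$ fixes $P$, it lifts to an isotopy of $\wt\Sigma$ from the identity to a map $\wt f$. We regard $\wt\Sigma$ as a covering of $\check\pi^{-1}(\Sigma)$, so that $\wt f$ lifts $\cf$. Any lift $\wt\lambda$ of $\ell$ is the left boundary of a lift $\wt V$ of $V$. Let $\wt\lambda'$ be the right boundary of $\wt V$. We claim that
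\begin{equation}\label{trap}
\wt f\big(L(\wt\lambda)\big)\subset L(\wt\lambda').
\end{equation}

The projections $\lambda,\lambda'$ of these lines to $\Aa$ satisfy $\cf(\lambda)<\lambda'$. So $\wt f(\wt\lambda)$ and $\wt\lambda'$ are disjoint, and we only have to find their relative position. Take an upper half-plane $O\subset\check\pi^{-1}(\Sigma)$, and let $\wt O$ be its lift that contains the upper ends of $\wt V$, $\wt\lambda$ and $\wt\lambda'$. It also contains the upper end of $\wt f(\wt\lambda)$, because the trajectories of high enough points stay in $O$. At any height there is a horizontal segment that leaves $\cf(\lambda)$ to the right and reaches $\lambda'$ from the left, meeting neither in between. Lifting a high one to $\wt O$ shows that $\wt\lambda'$ is on the right of $\wt f(\wt\lambda)$ and that $\wt f(\wt\lambda)$ is on the left of $\wt\lambda'$. This proves \eqref{trap}.

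Now let $\wt z$ be a lift of $z$, and replace $I(z)$ by the path given by fact (a) of Section \ref{lines}. If its lift crosses $\wt\lambda$ from left to right, then $\wt z\in L(\wt\lambda)$ and, by \eqref{trap},
$$\wt f(\wt z)\in R(\wt\lambda)\cap L(\wt\lambda')=\wt V.$$
This forces $f(z)\in V$. It also determines $\wt V$, and hence $\wt\lambda$. \qed

\subsection{Proof of Proposition \ref{count}}

Move $\ell$ as in fact (c); this does not change the numbers $\iota(\Gamma,\ell)$. A \emph{tip} of $\alpha$ is a component of $\alpha\setminus\ell$ that has an end in $P$, and likewise for $\beta$. Each of the two lines has at most two tips. The lifts of $\ell$ cut $\Aa$ into strips, which are permuted freely by the powers of $T$. Let $\mathcal K$ be the set of $k$ such that one strip contains both a lifted tip of $\check\alpha$ and a lifted tip of $T^k(\check\beta)$. A pair of tips determines $k$, so $\#\mathcal K\le4$.

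Let $\Gamma$ be a positive loop and let $\iota=\iota(\Gamma,\ell)$.

\medskip
\textit{We may assume that $\Gamma$ meets $\ell$ exactly $\iota$ times.} After a small homotopy that keeps its sequence of crossings with $\alpha\cup\beta$, the loop is in general position with respect to $\ell$ and avoids $\ell\cap(\alpha\cup\beta)$. If it meets $\ell$ more than $\iota$ times, fact (b) gives a lifted subpath that crosses a lift $\wt\ell$ and comes back through it, with no other crossing of a lift of $\ell$. Replace this subpath by one that runs alongside $\wt\ell$. This removes two intersections with $\ell$.

The old subpath meets each lift of $\alpha$ or $\beta$ at most once, by positivity, and so does the new one, by (c). Both therefore cross exactly the lifts that separate their common endpoints, in the same order and direction. So the new loop is positive and has as many disjoint $k$-passages as the old one. We repeat until $\iota$ intersections are left.

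\medskip
\textit{The loop meets $\alpha$ at most $\iota$ times outside its tips.} What is left of $\alpha$ after removing the tips, if anything, is a path with both ends on the arc $\ell\cup\{N,S\}$. Close it up along this arc. The resulting loop has algebraic intersection number zero with $\Gamma$, since we are on the sphere. The crossings on $\alpha$ all have the same sign, and there are at most $\iota$ crossings on $\ell$ to cancel them. The same argument applies to $\beta$.

\medskip
In a family of disjoint $k$-passages, then, at most $\iota$ start outside the tips of $\alpha$, at most $\iota$ end outside the tips of $\beta$, and at most $\iota$ meet $\ell$. If the family has more than $3\iota$ members, one of them goes from a tip to a tip without meeting $\ell$. Its lift stays in one strip, so $k\in\mathcal K$. \qed

\subsection{End of the proof of Theorem B}

Let $a,b\in\dom(I)$ be the projections of $\check a,\check b$. Take small disks $D_a,D_b$ as in Lemma \ref{basic}(ii), with closures in $\dom(I)$, and let $\check D_a,\check D_b$ be their lifts at $\check a,\check b$. Suppose that for five different integers $k$ there is $n_k\ge2$ such that the open set
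$$E_k=\check\pi\big(\check D_a\cap\cf^{-n_k}(T^k(\check D_b))\big)$$
is not empty. Choose $\varepsilon>0$ with $9\varepsilon<\mu(E_k)/(n_k+2)$ for all five.

For each half-leaf issuing from $a$ or $b$, pick an accumulation point in $\fix(I)\cup\{N,S\}$, using Lemma \ref{basic}(i). Let $P$ consist of the chosen points that lie in $\A$, and let $\Sigma=\A\setminus P$. Take $\ell$ and $V$ from Proposition \ref{rare}, and $h_-$ from Lemma \ref{coordinate} with $\delta=\varepsilon$.

\begin{leem}\label{loop}
For each of the five integers $k$ there is a transverse loop $\Gamma_k$ with more than $3\,\iota(\Gamma_k,\ell)$ disjoint subpaths that lift to paths from $\check a$ to $T^k(\check b)$.
\end{leem}

\begin{proof}
The function
$$\varphi=\frac{\mathbf 1_{E_k}}{n_k+2}-6\cdot\mathbf 1_V\circ f-3\varepsilon$$
has positive integral. By Birkhoff's theorem, and since $\mu(\ell)=0$, there is an orbit $z_j=f^j(z_0)$ that avoids $\ell$ and along which $\sum_{j<n}\varphi(z_j)\to+\infty$. This orbit visits $E_k$ infinitely often, and we may assume that $z_0\in E_k$. Put $j_0=0$, and let $j_{i+1}$ be the first time $j\ge j_i+n_k+2$ with $z_j\in E_k$.

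Given $m\ge1$, set $n=j_m$ and let $v$ be the number of $j\in\{1,\dots,n\}$ with $z_j\in V$. There are at most $m(n_k+2)$ visits to $E_k$ before time $n$, so
\begin{equation}\label{growth}
m-3(2v+\varepsilon n)\ \ge\ \sum_{j<n}\varphi(z_j)\longrightarrow+\infty\qquad\text{as }m\to\infty.
\end{equation}

Consider the loop $\gamma=I^n(z_0)\,[z_n,z_0]$. For each $0\le i<m$, insert in it a round trip from $z_{j_i}$ to $a$ and a round trip from $z_{j_i+n_k}$ to $b$, along straight segments. The points $a$ and $b$ so inserted cut the loop into $2m$ paths, each containing at least two steps of the orbit. By Lemma \ref{basic}(ii) for the first and last steps, and Theorem \ref{foliation} for the others, each of these paths is homotopic in $\dom(I)$ to a transverse path. We obtain a transverse loop $\Gamma_k$, freely homotopic to $\gamma$ in $\Sigma$, with $m$ disjoint subpaths that lift to paths from $\check a$ to $T^k(\check b)$.

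It remains to bound $\iota(\gamma,\ell)$. The constants $C_1,C_2$ below do not depend on $m$. A lift of $\overline{D_a}$ to $\wt\Sigma$ meets a finite number $C_1$ of lifts of $\ell$. Apply fact (a) to the segment $[z_n,z_0]$ and Proposition \ref{rare} to each $I(z_j)$. This gives a loop homotopic to $\gamma$ that crosses $\ell$ from left to right at most $v+C_1$ times. Its crossings from left to right exceed those from right to left by its degree $d$ around $\A$. If $\check z_0\in\check D_a$ lifts $z_0$, then $\cf^n(\check z_0)\in T^d(\check D_a)$. Evaluating $h_-$ at these two points gives $d\ge-\varepsilon n-C_2$, where $C_2$ is the oscillation of $h_-$ on $\check D_a$. Therefore
$$\iota(\Gamma_k,\ell)\le2(v+C_1)-d\le2v+\varepsilon n+2C_1+C_2 .$$
By \eqref{growth}, $m>3\,\iota(\Gamma_k,\ell)$ when $m$ is large.
\end{proof}

Surround the punctures by pairwise disjoint closed round disks of $\s^2$, small enough to miss the five loops $\Gamma_k$. If $a$ and $b$ are on the same leaf, let the disks also miss the arc of leaf between them. Follow the leaf of $a$ in both directions until it first hits one of the disks, which it does by the choice of $P$, and continue along a radius to the puncture. This defines a line $\alpha$ of $\Sigma$, oriented like the leaf. Define $\beta$ in the same way from $b$, and let $\check\alpha,\check\beta$ be the lifts through $\check a,\check b$.

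The lines $\alpha$ and $\beta$ are equal or disjoint. Each $\Gamma_k$ meets them only on compact arcs of leaves, so it is positive. By Lemma \ref{loop} it has more than $3\,\iota(\Gamma_k,\ell)$ disjoint $k$-passages. Proposition \ref{count} now places five different integers in a set with at most four elements. This contradiction proves Theorem B. \qed

\section{Proof of Theorem A}

The last sentence of (1) follows from the first: if $r/s$ is irreducible, a fixed point of $T^{\pm r}\circ\cf^s$ projects to a non-contractible periodic point of least period $s$. We assume that (1) fails and prove (2).

\begin{leem}\label{disk}
Every closed round disk $B\subset\Aa$ lies in a closed topological disk $Q$ whose boundary contains no fixed point of $\cf$.
\end{leem}

\begin{proof}
Let $Z=\fix(\cf)$, and let $C$ be a connected component of $Z$. The set $\check\pi(Z)$ is closed, so the closure of $\check\pi(C)$ is a closed connected subset of $\fix(f)$ contained in $U$. It is compact by hypothesis. Since $C$ lies in a single lift of $U$, which projects homeomorphically onto $U$, it follows that $C$ is compact.

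In a locally compact Hausdorff space, a compact component has a compact open neighborhood. Hence $Z\cap B$ lies in a compact, relatively open subset $Z_0$ of $Z$. The compact set $B\cup Z_0$ is disjoint from the closed set $Z\setminus Z_0$, so it lies in the interior of a compact subsurface that misses $Z\setminus Z_0$. The boundary of this subsurface misses $Z$. We get $Q$ by filling the holes of the component that contains $B$.
\end{proof}

Let $K\subset\A$ be compact. Take $Q$ as in Lemma \ref{disk}, large enough that $\check\pi(Q)\supset K$ and that $Q$ contains a fixed point $\check p$ of $\cf$. We claim that only finitely many integers $k$ satisfy $\cf^n(Q)\cap T^k(Q)\ne\emptyset$ for some $n\ge1$. Those that occur with $n=1$ are finite in number by compactness, so let $n\ge2$.

\medskip
\textit{Suppose first that the boundaries of the two disks meet.} Then $\cf^n(\check x)=T^k(\check y)$ for some $(\check x,\check y)\in\partial Q\times\partial Q$. This compact set is covered by finitely many products $\check D_a\times\check D_b$ given by Theorem B, and each product accounts for at most four values of $k$.

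\medskip
\textit{Suppose now that the boundaries are disjoint.} Then one disk contains the other. If $\cf^n(Q)\subset T^k(Q)$, then $\check p\in T^k(Q)$. If $T^k(Q)\subset\cf^n(Q)$, then the fixed point $T^k(\check p)$ lies in $Q$. In both cases $Q$ meets $T^k(Q)$, which happens for finitely many $k$.

\medskip
This proves the claim. Let $k_0$ bound $\abs{k}$ for all these integers. If $n\ge 1$ and both $\check z$ and $\cf^n(\check z)$ project into $K$, then $\check z\in T^j(Q)$ and $\cf^n(\check z)\in T^{j+k}(Q)$ for some $j$ and $k$, and $\abs{k}\le k_0$ because $\cf$ commutes with $T$. So (2) holds with $M=k_0+\diam(Q)$, and Theorem A is proved. \qed

\begin{rema}
The recurrence theorem \cite[Theorem B]{ct}, an intermediate step in that paper, also follows. It says that if $\cf$ has a fixed point and (1) fails, then each lift $\check z$ of a recurrent point lies in an open disk $\check W$ such that the orbit of $\check z$ avoids $T^k(\check W)$ for all $k\ne0$. This is clear if $\check z$ is fixed. Otherwise, our Theorem B with $\check a=\check b=\check z$ shows that the forward orbit of $\check z$ meets only finitely many translates of a small disk around $\check z$. The integers $k$ for which $T^k(\check z)$ lies in the closure of this orbit then form a finite set closed under addition, so they are all zero, and it suffices to shrink the disk. The backward orbit is treated with $\cf^{-1}$. In particular recurrent points lift to recurrent points, and $\cf$ is non-wandering.
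\end{rema}

\begin{thebibliography}{99}

\bibitem{bcl1} F.~B\'eguin, S.~Crovisier and F.~Le Roux, \emph{Pseudo-rotations of the open annulus}, Bull. Braz. Math. Soc. (N.S.) \textbf{37} (2006), 275--306; arXiv:math/0506041.

\bibitem{bcl2} F.~B\'eguin, S.~Crovisier and F.~Le Roux, \emph{Fixed point sets of isotopies on surfaces}, J. Eur. Math. Soc. \textbf{22} (2020); arXiv:1610.00686.

\bibitem{ct} J.~Conejeros and F.~A.~Tal, \emph{Existence of non-contractible periodic orbits for homeomorphisms of the open annulus}, arXiv:1612.08439.

\bibitem{epstein} D.~B.~A.~Epstein, \emph{Curves on 2-manifolds and isotopies}, Acta Math. \textbf{115} (1966), 83--107.

\bibitem{fm} B.~Farb and D.~Margalit, \emph{A Primer on Mapping Class Groups}, Princeton University Press, 2012.

\bibitem{franks} J.~Franks, \emph{Area preserving homeomorphisms of open surfaces of genus zero}, New York J. Math. \textbf{2} (1996), 1--19.

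\bibitem{klt} A.~Koropecki, P.~Le Calvez and F.~A.~Tal, \emph{A triple boundary lemma for surface homeomorphisms}, arXiv:1711.00920.

\bibitem{kt} A.~Koropecki and F.~A.~Tal, \emph{Bounded and unbounded behavior for area-preserving rational pseudo-rotations}, Proc. Lond. Math. Soc. \textbf{109} (2014); arXiv:1207.5573.

\bibitem{lc} P.~Le Calvez, \emph{Une version feuillet\'ee \'equivariante du th\'eor\`eme de translation de Brouwer}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{102} (2005), 1--98.

\bibitem{lct} P.~Le Calvez and F.~A.~Tal, \emph{Forcing theory for transverse trajectories of surface homeomorphisms}, Invent. Math. \textbf{212} (2018), 619--729.

\bibitem{tal} F.~A.~Tal, \emph{On non-contractible periodic orbits for surface homeomorphisms}, Ergodic Theory Dynam. Systems \textbf{36} (2016).

\bibitem{wang} J.~Wang, \emph{A generalization of the line translation theorem}, Trans. Amer. Math. Soc. \textbf{366} (2014), 5903--5923.

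\end{thebibliography}

\end{document}
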